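\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Usf}{\mathsf{U}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of rigidity for H\"older maps between balls]{A short proof of rigidity for H\"older proper holomorphic maps between balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Huang, Park, Skenderi, Srimurthy, Wen, and Zimmer: a proper holomorphic map between balls of dimension at least two is equivalent to the linear embedding if it is H\"older continuous with exponent above $1/2$ and its symmetries are Zariski dense in the automorphism group of the source. The proof needs only that the symmetry group is non-compact.
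\end{abstract}

\maketitle

\section{Introduction}

This note concerns proper holomorphic maps $f:\Bb^m\to\Bb^M$ between complex unit balls, and the extent to which such a map is determined by its symmetries. These form the closed subgroup
$$
\Gsf_f:=\{(\phi,\psi)\in\Aut(\Bb^m)\times\Aut(\Bb^M): f\circ\phi=\psi\circ f\}
$$
of the product of the two biholomorphism groups.

\begin{example}
For the linear embedding $f(z)=(z,0)$, every $\phi\in\Aut(\Bb^m)$ is the first entry of a symmetry.
\end{example}

We call $f$ \emph{trivial} if $\phi_1\circ f\circ\phi_2$ is the linear embedding for some $\phi_1\in\Aut(\Bb^M)$ and $\phi_2\in\Aut(\Bb^m)$. Earlier work establishes triviality in the following cases:
\begin{enumerate}
\item $f$ is rational and $\Gsf_f$ is non-compact (D'Angelo--Xiao~\cite[Corollary 3.2]{DX});
\item $f$ is $\mathcal C^2$ up to the boundary and $\Gsf_f$ is non-compact (Gevorgyan--Wang--Zimmer~\cite[Theorem 1.2]{GWZ}).
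\end{enumerate}
Huang--Park--Skenderi--Srimurthy--Wen--Zimmer then showed that much less regularity is enough when there is more symmetry.

\begin{theorem}[{\cite[Theorem 1.3]{HPSSWZ}}]\label{thm:zariski}
Let $2\le m<M$ and $\alpha>1/2$. Let $f:\Bb^m\to\Bb^M$ be a proper holomorphic map with an $\alpha$-H\"older extension to $\overline{\Bb^m}$. If $\Gsf_f$ projects onto a Zariski dense subgroup of $\Aut(\Bb^m)$, then $f$ is trivial.
\end{theorem}

Our purpose is to give a simpler proof. It shows that the extra symmetry is not needed.

\begin{theorem}\label{thm:main}
Let $2\le m\le M$ and $\alpha>1/2$. Let $f:\Bb^m\to\Bb^M$ be a proper holomorphic map with an $\alpha$-H\"older extension to $\overline{\Bb^m}$. If $\Gsf_f$ is non-compact, then $f$ is trivial.
\end{theorem}

A compact subgroup of $\Aut(\Bb^m)$ is not Zariski dense (Lemma~\ref{lem:compact}), so Theorem~\ref{thm:main} contains Theorem~\ref{thm:zariski}. For $m\ge2$ it also contains the theorem of~\cite{GWZ}. See~\cite[Section 1]{HPSSWZ} for the connection with convex co-compact representations of complex hyperbolic lattices.

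\subsection{Outline of the proof}
We regard $f$ as a map $(v,w)\mapsto(g(v,w),h(v,w))$ between Siegel domains $\{\re v>\norm{w}^2\}$. There are two steps.
\begin{enumerate}
\item The dilation $(v,w)\mapsto(r^2v,rw)$ brings two points with the same $w$ to within $O(r^2)$ of each other, so their images are within $O(r^{2\alpha})$. By the Schwarz lemma, undoing the matching dilation of the target magnifies $h$ by at most $1/r$. Since $2\alpha>1$, a divergent sequence of symmetries forces $h$ to be independent of $v$ in suitable coordinates (Section~\ref{sec:lines}).
\item Averaging the boundary equation $\re g=\norm{h}^2$ over circles then expresses the harmonic function $\re g(v,0)$ as a power series in $\re v$ alone. Such a series has degree at most one, and this makes $f$ linear (Section~\ref{sec:circles}).
\end{enumerate}

The first step combines two earlier ideas. Rescaling along a divergent sequence of symmetries is the method of~\cite[Section 4]{GWZ}, where it is applied to a second order Taylor expansion at the boundary. Comparing the rates $r^2$ and $r$ by means of the H\"older condition and the Schwarz lemma is the idea behind~\cite[Theorem 4.1]{HPSSWZ}, where it is applied to the one complex line joining the fixed points of a loxodromic symmetry. The observation here is that this comparison controls all complex lines through a limit point at once, and that by the second step one such family of lines suffices.

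As a result we need neither the density of loxodromic fixed points, nor real analytic sets, nor the Fundamental Theorem of Affine Geometry, nor the theorem of D'Angelo--Xiao, all of which enter the proof in~\cite{HPSSWZ}. No earlier rigidity theorem for proper maps is used.

\section{Background}

We use the following textbook facts, see~\cite[Sections 2.2 and 8.1]{Rudin}. The group $\Aut(\Bb^d)$ is transitive on $\Bb^d$, its elements extend holomorphically past $\overline{\Bb^d}$, and the stabilizer of $0$ is the unitary group $\Usf(d)$. A holomorphic map $f$ between unit balls with $f(0)=0$ satisfies $\norm{f(z)}\le\norm{z}$ (the Schwarz lemma). Norms are Euclidean, $e_1=(1,0,\dots,0)$, and composition is often written as juxtaposition.

\subsection{The Siegel model}
Let $\Pc^d:=\{(v,w)\in\Cb\times\Cb^{d-1}:\re v>\norm{w}^2\}$. In every dimension we write $T:\Pc^d\to\Bb^d$ for the Cayley biholomorphism,
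$$
T(v,w)=\left(\frac{1-v}{1+v},\frac{2w}{1+v}\right),\qquad
T^{-1}(z_1,z')=\left(\frac{1-z_1}{1+z_1},\frac{z'}{1+z_1}\right).
$$
It sends $(1,0)$ to $0$, and the same formulas give a homeomorphism from $\overline{\Pc^d}$ onto $\overline{\Bb^d}\smallsetminus\{-e_1\}$. Since
\begin{equation}\label{eq:T}
T(v,w)=-e_1+\frac{2}{1+v}\,(1,w),
\end{equation}
the half-planes on which $w$ is constant correspond to the slices of the ball by complex lines through $-e_1$.

\subsection{Automorphisms of the ball}
For $r>0$ put $\delta_r(v,w):=(r^2v,rw)$ and $a_r:=T\delta_rT^{-1}\in\Aut(\Bb^d)$. Every $\phi\in\Aut(\Bb^d)$ has a $\mathsf{KAK}$-decomposition
\begin{equation}\label{eq:KAK}
\phi=k\,a_r\,\ell,\qquad k,\ell\in\Usf(d),\quad 0<r\le1,\quad \norm{\phi(0)}=\frac{1-r^2}{1+r^2}.
\end{equation}
Indeed, $a_r(0)=\frac{1-r^2}{1+r^2}e_1$, so we can choose $r$ and $k$ with $ka_r(0)=\phi(0)$. Then $\ell:=(ka_r)^{-1}\phi$ fixes $0$ and is therefore unitary.

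\subsection{Zariski density}
Identify $\Aut(\Bb^m)$ with $\PU(m,1)$, the quotient of $\Usf(m,1)$ by the circle of scalar matrices. As in~\cite[Section 2.4]{HPSSWZ}, a subgroup $\Gamma$ is \emph{Zariski dense} if every real polynomial equation in the matrix entries that holds on its preimage $\tilde\Gamma\subset\Usf(m,1)$ holds on all of $\Usf(m,1)$. We need one standard fact.

\begin{lemma}\label{lem:compact}
A compact subgroup $\Gamma$ of $\Aut(\Bb^m)$ is not Zariski dense.
\end{lemma}

\begin{proof}
The group $\tilde\Gamma$ is compact, so averaging over it gives a positive definite Hermitian matrix $Q$ with $X^*QX=Q$ for all $X\in\tilde\Gamma$. These real polynomial equations define a bounded set of matrices, whereas $\Usf(m,1)$ is unbounded.
\end{proof}

\section{The image of lines through a limit point}\label{sec:lines}

Here we show that, after unitary changes of coordinates, $f$ sends each complex line through $-e_1$ into a complex line through $-e_1$.

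\begin{proposition}\label{prop:lines}
Let $f$ satisfy the hypotheses of Theorem~\ref{thm:main}, and let $f(0)=0$. Then there are $\ell\in\Usf(m)$ and $L\in\Usf(M)$ such that, for
$$
(g,h):=T^{-1}Lf\ell^{-1}T:\Pc^m\to\Pc^M\subset\Cb\times\Cb^{M-1},
$$
the component $h(v,w)$ is independent of $v$.
\end{proposition}

\begin{proof}
As $\Gsf_f$ is closed and non-compact, it contains a sequence $(\phi_n,\psi_n)$ with no subsequence converging in $\Aut(\Bb^m)\times\Aut(\Bb^M)$. Use~\eqref{eq:KAK} to write
$$
\phi_n=k_na_{r_n}\ell_n,\qquad \psi_n=K_na_{s_n}L_n.
$$
Since $\psi_n(0)=f(\phi_n(0))$, the Schwarz lemma gives $r_n\le s_n$. It follows that $r_n\to0$: otherwise both $r_n$ and $s_n$ would be bounded away from $0$ along a subsequence, which would then lie in a compact set. Thus $\norm{\phi_n(0)}\to1$. By properness $\norm{\psi_n(0)}\to1$, so $s_n\to0$ as well.

Pass to a subsequence along which $\ell_n\to\ell$ and $L_n\to L$, and define $(g,h)$ as in the statement. Then
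$$
(g_n,h_n):=T^{-1}L_nf\ell_n^{-1}T\longrightarrow(g,h)
$$
pointwise on $\Pc^m$. The relation $f\phi_n=\psi_nf$ becomes
\begin{equation}\label{eq:symmetry}
(K_n^{-1}fk_n)\circ T\delta_{r_n}=T\delta_{s_n}\circ(g_n,h_n).
\end{equation}

Fix points $p=(v,w)$ and $q=(\tilde v,w)$ of $\Pc^m$. By~\eqref{eq:T},
$$
T\delta_{r_n}(p)-T\delta_{r_n}(q)=\frac{2r_n^2(\tilde v-v)}{(1+r_n^2v)(1+r_n^2\tilde v)}\,(1,r_nw)=O(r_n^2).
$$
The maps $K_n^{-1}fk_n$ have the same H\"older constant as $f$, because $K_n$ and $k_n$ are unitary. So the values of~\eqref{eq:symmetry} at $p$ and $q$ differ by at most $Cr_n^{2\alpha}$, with $C$ independent of $n$. Taking the last $M-1$ coordinates of its right-hand side, we get
$$
\norm{\frac{2s_nh_n(p)}{1+s_n^2g_n(p)}-\frac{2s_nh_n(q)}{1+s_n^2g_n(q)}}\le Cr_n^{2\alpha}\le Cs_n^{2\alpha}.
$$
Divide by $2s_n$ and let $n\to\infty$. Since $s_n\to0$ and $2\alpha>1$, we obtain $h(p)=h(q)$.
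\end{proof}

\section{Averaging over boundary circles}\label{sec:circles}

The second step uses neither the symmetries nor the H\"older exponent.

\begin{proposition}\label{prop:circles}
Let $2\le m\le M$, and let $f:\Bb^m\to\Bb^M$ be a proper holomorphic map, continuous on $\overline{\Bb^m}$, with $f(0)=0$. Write $T^{-1}fT=(g,h)$. If $h(v,w)$ is independent of $v$, then $f$ is the restriction of a linear isometry $\Cb^m\to\Cb^M$.
\end{proposition}

\begin{proof}
Every $w\in\Cb^{m-1}$ is the second coordinate of a point of $\Pc^m$, so $h=h(w)$ is entire. From $f(0)=0$ we get $g(1,0)=1$ and $h(0)=0$. Expand $h=\sum_{j\ge1}H_j$, where $H_j$ is a homogeneous polynomial map of degree $j$.

We first find a piece of the boundary where $g$ is finite. The mean of $f(\zeta e_1)$ over $\abs{\zeta}=1$ is $f(0)=0$, so some $\zeta\ne-1$ on this circle has $f(\zeta e_1)\ne-e_1$. Write $\zeta e_1=T(v_0,0)$, where $\re v_0=0$. Then $(g,h)$ extends continuously to a neighborhood of $(v_0,0)$ in $\overline{\Pc^m}$, and by properness the extension sends boundary points to $\partial\Pc^M$. Let
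$$
D:=\{v\in\Cb:\re v>0,\ \abs{v-v_0}<\epsilon\}
$$
with $\epsilon>0$ small. For every $v\in D$, the function $g(v,\cdot)$ is then continuous on the closed ball $\norm{w}^2\le\re v$, and
\begin{equation}\label{eq:boundary}
\re g(v,w)=\norm{h(w)}^2\qquad\text{when }\norm{w}^2=\re v.
\end{equation}

Let $\xi\in\Cb^{m-1}$ be any unit vector; there is one because $m\ge2$. The mean value property, Equation~\eqref{eq:boundary}, and Parseval's identity give, for $v\in D$,
\begin{equation}\label{eq:mean}
\re g(v,0)=\frac1{2\pi}\int_0^{2\pi}\norm{h\big(\sqrt{\re v}\,e^{i\theta}\xi\big)}^2d\theta=\sum_{j\ge1}\norm{H_j(\xi)}^2(\re v)^j.
\end{equation}
The left-hand side is harmonic in $v$, so taking Laplacians yields
$$
0=\sum_{j\ge2}j(j-1)\norm{H_j(\xi)}^2(\re v)^{j-2}.
$$
Hence $H_j(\xi)=0$ for all $j\ge2$ and all $\xi$, that is, $h$ is linear. Now~\eqref{eq:mean} reads $\re g(v,0)=\norm{h(\xi)}^2\re v$. Both sides are harmonic on the half-plane $\re v>0$, so they agree on all of it. Setting $v=1$ gives $\norm{h(\xi)}=1$. Thus $h$ is a linear isometry.

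For $v\in D$, Equation~\eqref{eq:boundary} now says that $\re(g(v,w)-v)$ vanishes on the sphere $\norm{w}^2=\re v$. By the maximum principle it vanishes inside that sphere too. So the holomorphic function $g-v$ has zero real part on a non-empty open subset of $\Pc^m$, and is therefore constant. As $g(1,0)=1$, we have $g(v,w)=v$. In the ball this means that $f(z_1,z')=(z_1,h(z'))$.
\end{proof}

\section{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Composing $f$ with an automorphism of $\Bb^M$ conjugates $\Gsf_f$. It also preserves the H\"older condition, since automorphisms are Lipschitz on the closed ball. We may therefore assume that $f(0)=0$. By Propositions~\ref{prop:lines} and~\ref{prop:circles}, there are unitary maps $L$ and $\ell$ such that $Lf\ell^{-1}$ is a linear isometry. A further unitary map of $\Cb^M$ turns this isometry into $z\mapsto(z,0)$.
\end{proof}

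\begin{proof}[Proof of Theorem~\ref{thm:zariski}]
By Lemma~\ref{lem:compact}, the projection of $\Gsf_f$ to $\Aut(\Bb^m)$ is non-compact. Hence $\Gsf_f$ is non-compact, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
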